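\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}
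\newcommand{\id}{\operatorname{id}}

\title{\bfseries Disjoint ALE spaces and orbifold points\\ in dimensions at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Chow, Freedman, Shin and Zhang proved that a closed four-manifold contains only boundedly many disjoint copies of a nonflat Ricci-flat ALE
  space. We prove this in every dimension $n\ge5$. Our result applies to any compact manifold bounded by a nontrivial spherical space form, a
  generality in which it fails for $n=4$. For an oriented ambient manifold the bound is linear in the numbers of generators of $H_2$ and
  $H_4$. The same bound controls isolated orbifold points of noncollapsed Ricci limit spaces. As a consequence, noncollapsed Einstein metrics
  of bounded diameter and bounded $L^{n/2}$ curvature on a sphere, or on a closed aspherical manifold, form a smoothly precompact family.
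\end{abstract}

\section{Introduction}\label{sec1}

By a \emph{space form} we mean a quotient $N=S^{n-1}/G$, where $G$ is a \emph{nontrivial} finite group acting freely by homeomorphisms. A
\emph{cap} is a compact connected $n$-manifold whose boundary is a space form. Caps arise in geometry from asymptotically locally Euclidean
(ALE) spaces, which are complete manifolds with one end asymptotic to a flat cone $\R^n/G$. By volume comparison, a nonflat Ricci-flat ALE
space has $G\ne1$. It is therefore the interior of a cap.

These spaces are the bubbles that form when noncollapsed Einstein metrics of bounded $L^{n/2}$ curvature degenerate \cite{An1989,BKN1989}.
Each bubble embeds in the underlying manifold, so one may try to limit bubbling by topology. Chow, Freedman, Shin and Zhang
\cite[Section~3]{CFSZ2020} showed that a closed four-manifold contains only boundedly many disjoint copies of a nonflat Ricci-flat ALE space.
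They deduced that a four-dimensional steady Ricci soliton has bounded curvature if it is a singularity model. We know of no printed
formulation of the higher-dimensional problem that their theorem leaves, so we state it here.

\begin{question}\label{que1}
  Let $n\ge5$. Can a closed $n$-manifold contain arbitrarily many disjoint copies of a nonflat Ricci-flat ALE space of dimension $n$?
\end{question}

Most earlier work concerns dimension four. Hantzsche \cite{Ha1938} showed that the torsion in the first homology of a closed hypersurface of
$S^4$ is a direct double. Crisp and Hillman \cite{CH1998} showed that the only three-dimensional space forms with a locally flat embedding in
$S^4$ are $S^3/Q_8$ and the Poincar\'e sphere. Chang and Ge \cite{CG2018} used this in a compactness theorem for conformally compact Einstein
metrics. Because of the two exceptions, the proof in \cite{CFSZ2020} needs the Einstein equation and index theory as well as homology. Chow
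and Freedman \cite{CF2026} have recently bounded the number of disjoint copies of certain disk bundles over $\R P^2$ in a closed
four-manifold.

In odd dimensions a space form of dimension $n-1$ is nonorientable, and Anderson \cite{An1989} used this to exclude bubbling. In even
dimensions bubbling does occur: the resolution of the orbifold $T^6/\Z_3$ contains $27$ disjoint ALE spaces. Analytic obstructions to
resolving a given Einstein orbifold are known in all dimensions; see \cite{Yao2026} and its references. The closest topological result is due
to Zhong \cite{Zh2026}. In answering a question of Vuorinen on branched coverings, he gave an argument which also shows that $S^n$ contains no
cap for $n\ge5$. It uses the vanishing of the intermediate cohomology of the sphere, and gives no count in a manifold that does contain caps.

\subsection{Statement of the results and outline of the proofs}

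For a closed manifold $M$ and a prime $p$, put $r_a(M;p)=\dim_{\F_p}\bigl(H_a(M;\Z)\otimes\F_p\bigr)$ and
\[
  \nu_p(M)=
  \begin{cases}
    2r_2(M;p),&p\text{ odd},\\
    2r_2(M;2)+2r_4(M;2),&p=2.
  \end{cases}
\]
The \emph{least prime} of a space form $S^{n-1}/G$, or of a cap that it bounds, is the smallest prime factor of $|G|$.

\begin{maintheorem}\label{thm1}
  Let $M$ be a closed connected topological manifold of dimension $n\ge5$.
  \begin{enumerate}
    \item[(a)] If $M$ is orientable, it contains at most $\nu_p(M)$ pairwise disjoint caps with least prime $p$.
    \item[(b)] Whether or not $M$ is orientable, there is a number $c(M)$ such that no cap has more than $c(M)$ pairwise disjoint embeddings
          in $M$.
  \end{enumerate}
\end{maintheorem}

Thus the answer to Question~\ref{que1} is no. The caps in (a) need not be homeomorphic, and they carry no metric. Remark~\ref{rem1} shows that
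linear growth, the appearance of both $H_2$ and $H_4$, and the restriction $n\ge5$ are all necessary.

Call a point of a metric space an \emph{orbifold point} if one of its tangent cones is $\R^n/G$, where $G\subset O(n)$ is finite, nontrivial
and free on $S^{n-1}$. Nothing is assumed about the space near that point or about its other singularities.

\begin{maintheorem}\label{thm2}
  Let $n\ge5$, and let $X$ be a pointed Gromov--Hausdorff limit of closed connected oriented Riemannian $n$-manifolds $(M_j,g_j,o_j)$ with
  $\Ric\ge-(n-1)$ and $\vol B(o_j,1)\ge v>0$. For every prime $p$, the space $X$ has at most $\liminf_j\nu_p(M_j)$ orbifold points with least
  prime $p$. In particular, $X$ has no orbifold point if every $M_j$ is a sphere.
\end{maintheorem}

\emph{Theorem~\ref{thm1} follows from two estimates of one dimension.} The boundary of a cap carries a distinguished cyclic $p$-group of
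cohomology classes in degree $a-1$, where $a$ is $2$ or $4$. Suppose there are $m$ caps with the same $a$. The classes that extend over their
common exterior reduce modulo $p$ to a subspace of $\F_p^m$. No generator extends over its own cap, so the Mayer--Vietoris sequence shows that
this subspace has codimension at most $r_a(M;p)$. On the other hand, the $m$ space forms together bound the exterior. Hence a diagonal form of
degree $n/a$ vanishes on the extending classes. Since $n/a\ge2$, this limits the dimension of the subspace to $m/2$.

\emph{For Theorem~\ref{thm2} we weaken the notion of a cap.} The count only needs the space form to be a homotopy retract of a separating
region. Metric annuli near an orbifold point have this property.

\subsection{Sources of the techniques}

The choice of degree rests on Swan's computation of the $p$-period of a finite group \cite{Sw1960}. Two ideas are taken from Zhong
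\cite[Sections~4.2 and~5.2]{Zh2026}. The first is to work at the least prime, where the period is two or four. The second is to multiply a
Bockstein preimage of the periodicity class by powers of that class, which prevents it from extending over one side of a hypersurface. They
give Lemmas~\ref{lem2} and~\ref{lem3}, whose proofs we include. The count in Section~\ref{sec4} is what we add. When $n/a=2$, the form used
there is the linking form, and Lemma~\ref{lem5} is a half-rank estimate of the kind familiar from \cite{Ha1938,GL1983}.

Section~\ref{sec6} combines the Reifenberg theorem of Cheeger and Colding \cite{CC1997} with the standard construction of maps into locally
contractible spaces, as in Petersen \cite{Pe1990}. The blow-up arguments in Section~\ref{sec7} are those of Anderson \cite{An1990} and of
\cite{CFSZ2020}.

\section{Necks and coefficients}\label{sec2}

Homology is singular, with integer coefficients unless others are shown. We refer to \cite{Hat2002} for the basic facts used below.

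\subsection{Necks}

Let $M$ be an oriented topological $n$-manifold without boundary, not necessarily compact. A compact set $K\subset M$ has an orientation class
$\mu_K\in H_n(M,M\setminus K)$. If $U\supset K$ is open, excision lets us regard $\mu_K$ as a class in $H_n(U,U\setminus K)$.

\begin{definition}\label{def1}
  Let $N$ be an oriented space form of dimension $n-1$. A \emph{neck of type $N$} in $M$ consists of a compact set $K$, a relatively compact
  open set $U\supset K$, and continuous maps
  \[
    N\xrightarrow{\ \psi\ }A=U\setminus K\xrightarrow{\ \varphi\ }N
  \]
  such that $\varphi\psi\simeq\id_N$ and $\psi_*[N]=\partial\mu_K$ in $H_{n-1}(A)$. Necks are \emph{disjoint} if their sets $U$ are disjoint.
\end{definition}

\begin{lemma}\label{lem1}
  A cap $W$ embedded in $M$ determines a neck of type $\partial W$ with $U\subset W$.
\end{lemma}

\begin{proof}
  Let $U=W\setminus\partial W$, which is open by invariance of domain. It is oriented, so $\partial W$ is oriented. Choose an open collar
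  $\partial W\times[0,1)$ in $W$ \cite{Br1962}, and let $K$ be its complement. Then $A=\partial W\times(0,1)$. Take $\psi$ to be the inclusion
  of a slice and $\varphi$ the projection.
\end{proof}

\subsection{The Bockstein homomorphism}

Given a prime $p$, we write
\[
  R=\Z_{(p)},\qquad T=\Q/R .
\]
The sequence $0\to R\to\Q\to T\to0$ has a natural $R$-linear connecting map $\beta\colon H^q(-;T)\to H^{q+1}(-;R)$. Since $T$ is an
$R$-module, a class $x$ with coefficients in $T$ can be multiplied by a class $y$ with coefficients in $R$. The Leibniz rule for cochains
gives
\begin{equation}\label{eq1}
  \beta(x\smile y)=\beta(x)\smile y .
\end{equation}
The group $T$ is divisible, and its elements killed by $p$ form a copy of $\Z/p$. Divisibility gives
\begin{equation}\label{eq2}
  H^q(Y;T)=\Hom(H_q(Y),T)
\end{equation}
for every space $Y$.

\section{The periodicity class of a space form}\label{sec3}

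We use the following classical results; see \cite[Chapters~XII and~XVI]{CE1956}, \cite[Chapter~VI, Section~9]{Br1982} and \cite{Sw1960}.
Suppose that a finite group $G$ acts freely on $S^{n-1}$ and preserves orientation, and let $p$ divide $|G|$. Then the Tate cohomology ring
$\widehat H^*(G;R)$ has a unit of degree $n$. The least positive degree $a$ of a unit is the \emph{$p$-period}. It divides $n$, and a unit of
degree $a$ generates $H^a(G;R)\cong R/|G|R$. A Sylow $p$-subgroup $P$ is cyclic or generalized quaternion. Swan's theorems state that
\begin{equation}\label{eq3}
  a=
  \begin{cases}
    2,&p=2\text{ and }P\text{ is cyclic},\\
    4,&p=2\text{ and }P\text{ is generalized quaternion},\\
    2\,[N_G(P):C_G(P)],&p\text{ is odd}.
  \end{cases}
\end{equation}
We call the $p$-period at the least prime $p$ the \emph{degree} of the oriented space form $S^{n-1}/G$.

\begin{lemma}[compare {\cite{Zh2026}}]\label{lem2}
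  Let $n\ge5$, and let $N=S^{n-1}/G$ be an oriented space form with least prime $p$ and degree $a$.
  \begin{enumerate}
    \item[(a)] Either $a=2$, or $a=4$ and $p=2$. The number $k=n/a$ is an integer, and $k\ge2$.
    \item[(b)] The group $H^{a-1}(N;T)$ is a nontrivial finite cyclic $p$-group. It has a generator $w$ with
          \[
            \bigl\langle w\smile(\beta w)^{k-1},[N]\bigr\rangle\ne0\quad\text{in }T .
          \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose $p$ is odd. The group $N_G(P)/C_G(P)$ embeds in the automorphism group of the cyclic group $P$. Its order is prime to $p$, because
  $P\subset C_G(P)$. So its order divides both $p-1$ and $|G|$. These numbers are coprime, since $p$ is the least prime. Hence $a=2$ by
  \eqref{eq3}. The case $p=2$ is contained in \eqref{eq3}. Finally, $a$ divides $n$ and $a\le4<n$. This proves (a).

  The classifying map $N\to BG$ has homotopy fiber $S^{n-1}$. Thus $H^q(G;T)\to H^q(N;T)$ is bijective for $q<n-1$ and injective for $q=n-1$.
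  Also $\beta\colon H^q(G;T)\to H^{q+1}(G;R)$ is bijective for $q\ge1$, because $G$ has no rational cohomology in positive degrees.

  Let $u\in H^a(G;R)$ be a unit of the Tate ring, and put $w_0=\beta^{-1}u$. Then $w_0$ generates $H^{a-1}(G;T)\cong R/|G|R$, so its image $w$
  generates the isomorphic group $H^{a-1}(N;T)$. By \eqref{eq1}, $\beta(w_0\smile u^{k-1})=u^k$, which is a unit and hence nonzero. Therefore
  $w_0\smile u^{k-1}\ne0$. Its image $w\smile(\beta w)^{k-1}$ in $H^{n-1}(N;T)$ is nonzero by injectivity. By \eqref{eq2}, that image is
  nonzero on $[N]$.
\end{proof}

\section{Counting disjoint necks}\label{sec4}

In this section $M$ is an oriented topological manifold of dimension $n\ge5$ without boundary. We fix $m$ disjoint necks
$(K_i,U_i,\psi_i,\varphi_i)$ whose types $N_i$ have the same least prime $p$ and the same degree $a$. Put $k=n/a$ and
\[
  K=\bigcup_iK_i,\qquad U=\bigcup_iU_i,\qquad V=M\setminus K,\qquad A=U\cap V=\bigsqcup_iA_i .
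\]
Let $w_i$ be the generator of $C_i=H^{a-1}(N_i;T)$ given by Lemma~\ref{lem2}. Choose $\lambda_i\in\Q$ representing
$\langle w_i\smile(\beta w_i)^{k-1},[N_i]\rangle$. Then
\begin{equation}\label{eq4}
  \lambda_i\notin R,\qquad\text{so that}\qquad\lambda_i^{-1}\in pR .
\end{equation}
Write $C=\bigoplus_iC_i$. This group is finite, and $C/pC\cong\F_p^m$. The maps of the necks induce
\[
  C\xrightarrow{\ \varphi^*\ }H^{a-1}(A;T)\xrightarrow{\ \psi^*\ }C,\qquad\psi^*\varphi^*=\id .
\]

Let $O$ be the complement of a compact set containing $U$. Then $O\subset V$, and there is a relative Mayer--Vietoris sequence
\begin{equation}\label{eq5}
  H^{a-1}(U;T)\oplus H^{a-1}(V,O;T)\longrightarrow H^{a-1}(A;T)\xrightarrow{\ \delta\ }H^a(M,O;T).
\end{equation}
In the direct limit over such sets $O$, the maps $\delta\varphi^*$ define a homomorphism
\[
  \theta\colon C\longrightarrow H_c^a(M;T).
\]
Since $C$ is finite, we can fix $O$ with $\ker(\delta\varphi^*)=\ker\theta$. If $M$ is closed, we simply take $O=\varnothing$. Let
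\[
  D\subset C\qquad\text{and}\qquad L\subset C
\]
be the images of $H^{a-1}(U;T)$ and $H^{a-1}(V,O;T)$, respectively, under restriction to $A$ followed by $\psi^*$. Let $t$ be the dimension of
the image of $L$ in $C/pC$.

\subsection{A lower bound for the extending classes}

\begin{lemma}\label{lem3}
  We have $D\subset pC$.
\end{lemma}

\begin{proof}
  Suppose that $x\in H^{a-1}(U_i;T)$ pulls back to $cw_i$ on $N_i$, where $c\in\Z$. The class $\psi_{i*}[N_i]=\partial\mu_{K_i}$ vanishes in
  $H_{n-1}(U_i)$. Evaluating $x\smile(\beta x)^{k-1}$ on it gives $c^k\lambda_i\in R$. By \eqref{eq4}, $p$ divides $c$.
\end{proof}

\begin{lemma}\label{lem4}
  Let $\rho$ be the dimension over $\F_p$ of $\{y\in H_c^a(M;T):py=0\}$. Then $m-t\le\rho$.
\end{lemma}

\begin{proof}
  If $\theta(c)=0$, then by \eqref{eq5} the class $\varphi^*c$ is a sum of restrictions from $U$ and from $(V,O)$. Applying $\psi^*$ gives
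  $c\in D+L$. So $\ker\theta\subset pC+L$ by Lemma~\ref{lem3}.

  It follows that $C/(pC+L)\cong\F_p^{m-t}$ is a quotient of $\theta(C)/p\,\theta(C)$. The group $\theta(C)$ is finite, so multiplication by
  $p$ on it has kernel and cokernel of equal order. The kernel has dimension at most $\rho$.
\end{proof}

\subsection{An upper bound for the extending classes}

The groups $C_i$ may have different orders. For this reason the next argument compares ranks over $\Q$ and does not reduce the form modulo
$p$.

\begin{lemma}\label{lem5}
  We have $2t\le m$.
\end{lemma}

\begin{proof}
  Let $\widetilde L\subset R^m$ be the submodule of vectors $c$ with $(c_1w_1,\ldots,c_mw_m)\in L$. We first show that
  \begin{equation}\label{eq6}
    \sum_{i=1}^m\lambda_i\,c_i^{(1)}c_i^{(2)}\cdots c_i^{(k)}\in R
    \qquad\text{for all }c^{(1)},\ldots,c^{(k)}\in\widetilde L .
  \end{equation}
  The class $\mu_K\in H_n(M,V)$ is the image of $\mu_{M\setminus O}\in H_n(M,O)$. By the exact sequence of the triple $(M,V,O)$, the class
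  $\partial\mu_K=\sum_i\psi_{i*}[N_i]$ vanishes in $H_{n-1}(V,O)$. Choose $x_l\in H^{a-1}(V,O;T)$ which pulls back to $c_i^{(l)}w_i$ on each
  $N_i$. The product
  \[
    x_1\smile\beta x_2\smile\cdots\smile\beta x_k\in H^{n-1}(V,O;T)
  \]
  is then zero on $\sum_i\psi_{i*}[N_i]$. Its value on the $i$th term is the $i$th summand of \eqref{eq6} modulo $R$. This proves
  \eqref{eq6}.

  We may assume $t\ge1$. Choose $t$ vectors in $\widetilde L$ that are independent modulo $p$. Some $t\times t$ minor of their matrix is a
  unit of $R$. After renumbering the necks and taking $R$-linear combinations, we obtain vectors
  \[
    v_j=(e_j,b_j)\in\widetilde L\subset R^t\oplus R^{m-t},\qquad j=1,\ldots,t,
  \]
  where $e_1,\ldots,e_t$ is the standard basis of $R^t$. The vector $s=v_1+\cdots+v_t$ lies in $\widetilde L$, and its first $t$ coordinates
  equal $1$.

  Since $k\ge2$, we can apply \eqref{eq6} to $(v_j,v_l,s,\ldots,s)$ for all $j$ and $l$. Let $B$ be the $(m-t)\times t$ matrix with columns
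  $b_j$, and put
  \[
    \Lambda=\diag(\lambda_1,\ldots,\lambda_t),\qquad
    \Lambda'=\diag\bigl(\lambda_{t+1}s_{t+1}^{k-2},\ldots,\lambda_ms_m^{k-2}\bigr),
  \]
  where $s_i^0=1$. We find that $E=\Lambda+B^{\mathsf T}\Lambda'B$ has entries in $R$. By \eqref{eq4}, the entries of $\Lambda^{-1}E$ lie in
  $pR$. Therefore $\det(I-\Lambda^{-1}E)\equiv1\pmod p$, and
  \[
    B^{\mathsf T}\Lambda'B=-\Lambda\,(I-\Lambda^{-1}E)
  \]
  has rank $t$ over $\Q$. As $B$ has $m-t$ rows, $t\le m-t$.
\end{proof}

\begin{proposition}\label{prop1}
  With $\rho$ as in Lemma~\ref{lem4}, we have $m\le2\rho$. If $M$ is closed, then $m\le2r_a(M;p)$. Consequently a closed oriented manifold of
  dimension $n\ge5$ has at most $\nu_p(M)$ disjoint necks with least prime $p$.
\end{proposition}

\begin{proof}
  Lemmas~\ref{lem5} and~\ref{lem4} give $m/2\le m-t\le\rho$. If $M$ is closed, \eqref{eq2} gives
  $\rho=\dim\Hom(H_a(M),\Z/p)=r_a(M;p)$. For the last statement, sort the necks by degree and use Lemma~\ref{lem2}(a).
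\end{proof}

\section{Disjoint caps}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{thm1}]
  Part (a) follows from Lemma~\ref{lem1} and Proposition~\ref{prop1}. Note that $\max_p\nu_p(M)$ is finite, because the homology of $M$ is
  finitely generated. This gives (b) for orientable $M$.

  Now let $M$ be nonorientable, with orientation double cover $\widetilde M$. Let $W_1,\ldots,W_m$ be disjoint copies of a cap $W$. If $W$ is
  orientable, each copy lifts to $\widetilde M$, so $m\le\max_p\nu_p(\widetilde M)$.

  Suppose that $W$ is nonorientable, with $\partial W=S^{n-1}/G$. If $n$ were odd, then $\chi(\partial W)=2/|G|=1$. This is impossible, since
  the boundary of a compact manifold has even Euler characteristic. So $n$ is even, and the Lefschetz theorem shows that $\partial W$ is
  orientable. Hence the nonzero orientation character in $H^1(W;\F_2)$ comes from a class in $H^1(W,\partial W;\F_2)$. Pull this class back
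  under the collapse map $M\to W_i/\partial W_i$. The result is nonzero on $W_i$ and zero on the other copies. We obtain $m$ independent
  classes, so $m\le\dim H^1(M;\F_2)$.
\end{proof}

Some manifolds contain no cap at all. We shall use the following condition on a closed connected manifold $M$:
\begin{equation}\label{eq7}
  \begin{gathered}
    M\text{ is orientable with }H_2(M)=0\text{ and }H_4(M)\otimes\F_2=0,\\
    \text{or }M\text{ is aspherical}.
  \end{gathered}
\end{equation}
It holds for all homology spheres of dimension at least five and for all $4$-connected manifolds.

\begin{corollary}\label{cor1}
  A closed manifold of dimension $n\ge5$ that satisfies \eqref{eq7} contains no cap.
\end{corollary}

\begin{proof}
  In the first case every $\nu_p(M)$ is zero. In the second case $\pi_1(M)$ is torsion free. A cap would contain a bicollared space form $N$.
  Since $\pi_1(N)$ is finite, $N$ lifts with its bicollar to the contractible universal cover $\widehat M$.

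  The lift separates $\widehat M$. One of the two sides has compact closure, since otherwise a proper line would have intersection number one
  modulo $2$ with the null-homologous cycle $N$. So $\widehat M$ contains a cap. But $H_c^a(\widehat M;T)\cong H_{n-a}(\widehat M;T)=0$ for
  $a=2,4$, which contradicts Proposition~\ref{prop1}.
\end{proof}

\begin{remark}\label{rem1}
  For each degree, the estimate $m\le2r_a(M;p)$ is sharp up to the factor $2$.

  Let $n=2k\ge6$. The disk bundle of $\mathcal O(p)$ over $\mathbb CP^{k-1}$ is a cap bounded by $S^{n-1}/\Z_p$. Its double has $H_2=\Z^2$
  and, after shrinking the two halves, contains two disjoint caps.

  Let $n=4k$. The group $SU(2)$ acts on the unit sphere $S^4$ of traceless real symmetric $3\times3$ matrices, with principal orbit
  $SU(2)/Q_8$. Hence $S^{4k-1}/Q_8$ divides the $S^4$-bundle
  \[
    S^{4k-1}\times_{SU(2)}S^4\longrightarrow\mathbb HP^{k-1}
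  \]
  into two caps. For $k\ge2$ the total space has $H_2=0$ and $H_4=\Z^2$.

  Connected sums of copies of either example, formed away from the caps, give $m=r_a(M;p)$ with $m$ arbitrarily large. For $k=1$ the second
  construction gives a cap inside $\R^4$. Thus every four-manifold contains infinitely many disjoint copies of one cap.
\end{remark}

\begin{remark}\label{rem2}
  If $M$ is orientable and $b_2(M)=0$, then $\sum_p\nu_p(M)$ is finite and bounds every disjoint family of caps. If $b_2(M)>0$, our argument
  does not bound a family of caps with pairwise different least primes. We do not know whether such a bound exists.
\end{remark}

\section{Orbifold points of Ricci limit spaces}\label{sec6}

We need the following consequence of Colding's volume convergence theorem \cite{Co1997} and the Reifenberg theorem of Cheeger and Colding
\cite[Appendix~1]{CC1997}.

\begin{theorem}[Cheeger--Colding]\label{thmCC}
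  There is $\varepsilon=\varepsilon(n)>0$ with the following property. Suppose that a complete Riemannian $n$-manifold has
  $\Ric\ge-\varepsilon r^{-2}$, and that $B(y,r)$ is within Gromov--Hausdorff distance $\varepsilon r$ of a Euclidean $n$-ball of radius $r$.
  Then $B(y,s)$ is contractible in $B(y,2s)$ for all $0<s\le\varepsilon r$.
\end{theorem}

\begin{lemma}\label{lem6}
  Let $G\subset O(n)$ be finite, nontrivial and free on $S^{n-1}$. Let $(M_j,x_j)$ be closed connected oriented Riemannian $n$-manifolds with
  $\Ric\ge-\varepsilon_j$, where $\varepsilon_j\to0$. Suppose that they converge to $(\R^n/G,0)$ in the pointed Gromov--Hausdorff sense. Then
  $N=S^{n-1}/G$ is orientable. For large $j$, the sets $K=\overline B(x_j,1)$ and $U=B(x_j,5)$ form a neck of type $N$, suitably oriented.
\end{lemma}

\begin{proof}
  Realize the convergence by metrics on the disjoint unions $M_j\sqcup\R^n/G$. Below, \emph{close} means at a distance that tends to zero
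  uniformly as $j\to\infty$. Put $A=U\setminus K$. Identify $N$ with the sphere of radius $3$ in the cone, and let $\pi$ be the radial
  projection of the punctured cone onto it.

  \emph{Step 1: extension of maps.} The cone is flat away from its vertex. By Theorem~\ref{thmCC} there is $s_0>0$ such that, for large $j$,
  the ball $B(y,s)$ contracts in $B(y,2s)$ whenever $2\le d(x_j,y)\le4$ and $s\le s_0$.

  Let $P$ be a finite polyhedral complex of dimension at most $n$, and let $P_0$ be a subcomplex containing all vertices. Let
  $f\colon P_0\to\{5/2\le d(x_j,\cdot)\le7/2\}$ be continuous, with $\diam f(\sigma\cap P_0)<\eta$ for each cell $\sigma$. Extend $f$ over one
  skeleton at a time, contracting the image of the boundary of each cell in a ball centered on that image. Each stage multiplies the diameter
  bound by at most $5$. So if $5^n\eta<\min(s_0,1/2)$, then $f$ extends to a map $P\to A$ under which every cell has image of diameter less
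  than $5^n\eta$.

  \emph{Step 2: the maps $\psi$ and $\varphi$.} Triangulate $N$ with mesh tending to zero, and send each vertex to a close point of $M_j$.
  Step 1 extends this to $\psi\colon N\to A$, with $\psi(z)$ close to $z$.

  Fix a smooth embedding of $N$ in a Euclidean space. Cover $\overline A$ by finitely many balls centered in $\overline A$, with radii tending
  to zero. For each center choose a close point of the cone and apply $\pi$. Average the resulting points of $N$ with a subordinate partition
  of unity, and project to the nearest point of $N$. This defines $\varphi\colon A\to N$ such that $\varphi(y)$ is close to $\pi(y')$ whenever
  $y'$ is a point of the cone close to $y$. In particular $\varphi\psi$ is close to the identity of $N$, and hence homotopic to it.

  \emph{Step 3: the homology class.} Choose a compact smooth domain $\Omega$ with $B(x_j,3)\subset\Omega\subset B(x_j,3+1/j)$, and let $S$ be
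  its oriented boundary. Then $\partial\mu_K=[S]$ in $H_{n-1}(A)$. For $y\in S$, the point $\psi\varphi(y)$ is close to $y$. Triangulate $S$
  finely and apply Step 1 to $P=S\times[0,1]$ and $P_0=S\times\{0,1\}$. This shows that $\psi\varphi|_S$ is homotopic in $A$ to the inclusion.
  Hence
  \[
    \partial\mu_K=\psi_*\zeta,\qquad\text{where }\zeta=\varphi_*[S]\in H_{n-1}(N).
  \]
  For large $j$ there is a path from $x_j$ to a point outside $\overline U$. Intersection with this path is a homomorphism $H_{n-1}(A)\to\Z$
  which takes the value $\pm1$ on $[S]$. So some homomorphism $H_{n-1}(N)\to\Z$ takes the value $\pm1$ on $\zeta$. Thus $N$ is orientable and
  $\zeta$ is a fundamental class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
  Arguing by contradiction from Lemma~\ref{lem6}, we find for each $G$ a number $\eta(G)>0$ such that the conclusion of that lemma holds
  whenever $\Ric\ge-\eta(G)$ and the pointed Gromov--Hausdorff distance to $(\R^n/G,0)$ is less than $\eta(G)$.

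  Let $y_1,\ldots,y_m\in X$ be distinct, with tangent cones $\R^n/G_i$ of least prime $p$. Choose $r_i>0$ such that $(X,r_i^{-1}d,y_i)$ is
  within $\eta(G_i)/2$ of $(\R^n/G_i,0)$. We may take $r_i$ so small that $(n-1)r_i^2<\eta(G_i)$ and $12r_i<d(y_i,y_l)$ for all $l\ne i$.

  Choose $y_{ij}\in M_j$ converging to $y_i$. For all large $j$, the balls $B(y_{ij},5r_i)$ are pairwise disjoint, and the $i$th ball is the
  set $U$ of a neck of type $S^{n-1}/G_i$. Proposition~\ref{prop1} gives $m\le\nu_p(M_j)$ for all large $j$.
\end{proof}

\begin{corollary}\label{cor2}
  Let $M$ be a closed connected oriented manifold of dimension $n\ge5$. Let $X$ be a Gromov--Hausdorff limit of metrics on $M$ with
  $\Ric\ge-(n-1)$, volume at least $v>0$ and diameter at most $d$. Then $X$ has at most
  \[
    \sum_{p\le V(d)/v}\nu_p(M)
  \]
  orbifold points, where $V(d)$ is the volume of a ball of radius $d$ in hyperbolic $n$-space.
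\end{corollary}

\begin{proof}
  By volume convergence \cite{Co1997,CC1997}, a point with tangent cone $\R^n/G$ has volume density $1/|G|$. The Bishop--Gromov inequality
  bounds this density below by $v/V(d)$. Hence $|G|\le V(d)/v$, and Theorem~\ref{thm2} applies to each of the possible least primes.
\end{proof}

\section{Consequences for Einstein metrics and Ricci flow}\label{sec7}

We use three known results.
\begin{enumerate}
  \item[(A)] A complete Ricci-flat $n$-manifold, $n\ge4$, with Euclidean volume growth and $\int|\Rm|^{n/2}<\infty$ is ALE
        \cite[Theorem~1.5]{BKN1989}. If it is not flat, it therefore contains a cap.
  \item[(B)] Consider a sequence of closed Riemannian $n$-manifolds with
        \begin{equation}\label{eq8}
          |\Ric|\le n-1,\qquad\vol\ge v>0,\qquad\diam\le d,\qquad\int|\Rm|^{n/2}\le E .
        \end{equation}
        After passing to a subsequence, either the manifolds converge in $C^{1,\alpha}$ to a closed manifold, or suitable pointed rescalings
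        converge in $C^{1,\alpha}$ to a nonflat Ricci-flat ALE space \cite{An1990,AC1991}. For Einstein metrics the convergence is smooth
        \cite{An1989,BKN1989}.
  \item[(C)] For a Ricci flow on a closed manifold over a finite time interval there is $\kappa>0$ such that, at every time,
        $\vol B(x,r)\ge\kappa r^n$ whenever $r\le1$ and $\scal\le r^{-2}$ on $B(x,r)$. This is Perelman's noncollapsing theorem; see
        \cite[Section~13]{KL2008}.
\end{enumerate}

The first corollary improves orbifold compactness to compactness, with no smallness assumption on $E$.

\begin{corollary}\label{cor3}
  Fix $n\ge5$ and $v,d,E>0$. The closed Riemannian $n$-manifolds that satisfy \eqref{eq7} and \eqref{eq8} form a precompact family in the
  $C^{1,\alpha}$ Cheeger--Gromov topology. The Einstein manifolds among them are precompact in the smooth topology. In particular they satisfy
  $|\Rm|\le c(n,v,d,E)$.
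\end{corollary}

\begin{proof}
  In the second alternative of (B), every compact subset of the ALE space embeds in all but finitely many manifolds of the subsequence. These
  manifolds would contain a cap, contrary to Corollary~\ref{cor1}.
\end{proof}

According to the preprint \cite{OAI2026}, a bound on scalar curvature alone does not prevent singularities of Ricci flow in high dimensions.
The next statement gives a sufficient condition.

\begin{corollary}\label{cor4}
  Let $g(t)$, $0\le t<t_0<\infty$, be a Ricci flow on a closed manifold of dimension $n\ge5$ that satisfies \eqref{eq7}. If $|\scal|$ and
  $\int|\Rm|^{n/2}$ are bounded independently of $t$, then the flow extends smoothly past $t_0$.
\end{corollary}

\begin{proof}
  Otherwise $|\Rm|$ is unbounded. Rescale at points $(x_i,t_i)$ where it attains its maximum over $M\times[0,t_i]$, with these maxima tending
  to infinity. By (C) and Hamilton's compactness theorem, a subsequence converges to a complete nonflat Ricci flow with $\scal\equiv0$. The
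  equation $\partial_t\scal=\Delta\scal+2|\Ric|^2$ shows that the limit is Ricci-flat. It has Euclidean volume growth by (C). Its curvature
  lies in $L^{n/2}$ by scale invariance. By (A) it contains a cap. Then so does $M$, contrary to Corollary~\ref{cor1}.
\end{proof}

A \emph{singularity model} is a complete smooth pointed limit of rescalings of a Ricci flow on a closed manifold at a finite singular time,
with the scale factors tending to infinity. The last corollary places no condition on the topology of that manifold.

\begin{corollary}\label{cor5}
  Let $(Y,g,f)$ be a steady gradient Ricci soliton of dimension $n\ge5$ which is a singularity model. If
  \[
    \sup_{y\in Y}\int_{B(y,1)}|\Rm|^{n/2}<\infty,
  \]
  then $g$ has bounded curvature.
\end{corollary}

\begin{proof}
  We follow \cite[Section~2]{CFSZ2020}. On a complete steady soliton, $\scal\ge0$ \cite{Ch2009} and $\scal+|\nabla f|^2$ is constant. So both
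  terms are bounded.

  Suppose that $|\Rm|$ is unbounded. Perelman's point selection gives points $y_i\to\infty$ and numbers $\ell_i\to\infty$ such that
  $Q_i=|\Rm|(y_i)\to\infty$ and $|\Rm|\le4Q_i$ on $B(y_i,\ell_iQ_i^{-1/2})$. The Ricci flow of the soliton is induced by the bounded vector
  field $\nabla f$. Hence, for large $i$, the same curvature bound holds on the ball of half the radius during the time interval
  $[-Q_i^{-1},0]$. Since $Y$ is a singularity model, it satisfies the volume estimate in (C) at all scales.

  By Shi's estimates and Hamilton's compactness theorem, the flows rescaled by $Q_i$ at $y_i$ subconverge to a complete nonflat flow with
  $\scal\equiv0$. As before, the limit is Ricci-flat and has Euclidean volume growth. Each of its compact subsets is approximated inside
  $B(y_i,1)$ for large $i$, so its curvature lies in $L^{n/2}$. By (A) it contains a cap $W$.

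  Thus $W$ embeds in $B(y_i,1)$ for all large $i$ in the subsequence, and infinitely many of these balls are pairwise disjoint. Every compact
  subset of $Y$ embeds in the closed manifold $M$ that carries the original flow. So $M$ contains arbitrarily many disjoint copies of $W$,
  contrary to Theorem~\ref{thm1}(b).
\end{proof}

\begin{remark}\label{rem3}
  In dimension four no integral hypothesis is needed in \cite{CFSZ2020}, because every complete Ricci-flat four-manifold with Euclidean volume
  growth is ALE \cite{CN2015}. This fails for $n\ge5$, as the product of the Eguchi--Hanson space with $\R^{n-4}$ shows. We do not prove the
  conjecture, recorded in \cite{CFSZ2020}, that every singularity model has bounded curvature.
\end{remark}

\end{document}
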